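\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[top=30truemm,bottom=30truemm,left=22truemm,right=22truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
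\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\skw}{\mathrm{skew}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tp}[1]{{}^{\mathrm t}{#1}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\title{A short proof of Ibukiyama's conjectures\\ on Siegel modular forms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a shorter proof of Ibukiyama's conjectures on the plus spaces of vector valued Siegel cusp forms of degree 2, which were first proved by Ishimoto.
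The main point is that an eigenform in the plus space has a theta lift of level one to a large split orthogonal group.
This replaces the classification of spherical representations of the Jacobi group and the calculation of intertwining operators.
The multiplicity formulae of Arthur and Gan-Ichino are needed only for tempered parameters.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shimura \cite{shi} attached eigenforms of integral weight to eigenforms of half-integral weight, and Kohnen \cite{koh} refined this to an isomorphism between the plus space $S^+_{k+\frac12}(\Gamma_0(4))$ and $S_{2k}(\SL_2(\Z))$.
Ibukiyama \cite{ibuconj,iburef} conjectured three analogues in degree 2, and Ishimoto \cite{ishi} proved all of them.

The purpose of this paper is to give a simpler proof of these three theorems.
Below, a subscript $(k,j)$ stands for the weight $\det^k\Sym_j$, and $\chi=\left(\frac{-1}{\cdot}\right)$.
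The first theorem concerns forms with character (Neben type).

\begin{thm}\label{neben}
Let $k\geq3$ be an integer and $j\geq0$ an even integer. There is a linear isomorphism
\[
S^+_{k-\frac12,j}(\Gamma_0(4),\chi)\cong S_{j+3,2k-6}(\Sp_4(\Z))
\]
preserving Hecke eigenforms and their $L$-functions.
\end{thm}

The space without character (Haupt type) also contains lifts of pairs of elliptic cusp forms.

\begin{thm}\label{lifting}
Let $k\geq0$ be an integer and $j\geq0$ an even integer. There is a linear injection
\[
\calL:S_{2k-4}(\SL_2(\Z))\otimes S_{2k+2j-2}(\SL_2(\Z))\longrightarrow S^+_{k-\frac12,j}(\Gamma_0(4))
\]
which sends $f\otimes g$, for Hecke eigenforms $f$ and $g$, to a Hecke eigenform with $L$-function $L(s-j-1,f)L(s,g)$.
\end{thm}

\begin{thm}\label{haupt}
Let $k\geq3$ be an integer and $j\geq0$ an even integer. There is a linear isomorphism from the orthogonal complement of the image of $\calL$ onto $S_{j+3,2k-6}(\Sp_4(\Z))$ preserving Hecke eigenforms and their $L$-functions.
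\end{thm}

We recall the earlier work.
Arthur \cite{art} described the discrete spectrum of split $\SO_{2n+1}$ in terms of $A$-parameters.
Using the stable range theta lifts of J.-S.~Li \cite{li89,li97}, Gan-Ichino \cite{gi18} carried this description over to $\Mp_{2n}$ for tempered parameters, and in \cite{gi21} they treated the remaining parameters for $\Mp_4$.
Ishimoto deduces the theorems by comparing the formulae for $\SO_5$ and $\Mp_4$, and we keep this strategy.
The comparison is a short calculation of root numbers once one knows that the parameter of an eigenform in the plus space is
\begin{enumerate}[(a)]
\item unramified at every prime, including 2, and
\item tempered.
\end{enumerate}
For (a), Ishimoto develops the $p$-adic, real and adelic representation theory of the Jacobi group.
He classifies its spherical representations by Murase's Satake isomorphism \cite{mu}, and matches them with Langlands quotients of $\Mp_{2n}(\Q_p)$ by computing intertwining integrals.
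His sequel \cite{ishi2} relies on the same local theorem.
The Hecke algebra isomorphisms of Takeda-Wood \cite{tw}, which preserve $L$-parameters by Chen-Li \cite{chli}, offer another substantial theory for the place 2.
For (b), Ishimoto examines the four families of nontempered $A$-packets, for each of the two groups.

We prove (a) and (b) without classifying any local representations.
For (a), we lift to $\SO_{2r+1}$ with $r$ large.
The plus condition supplies a test vector fixed by $\SO_{2r+1}(\Z_p)$, even for $p=2$.
Its lift is nonzero, because the integral giving its norm is dominated by the contribution of $\Sp_4(\Z_p)$.
So the lift has level one, and its parameter is unramified everywhere.
For (b), an everywhere unramified nontempered parameter produces a pole of the $L$-function, and hence a theta lift to the trace zero elements of a quaternion algebra.
The plus condition forces this algebra to split at every prime, while the weight forces it to ramify at infinity.
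This contradicts Hilbert reciprocity.

Like the original proof, ours rests on \cite{art} and \cite{gi18}.
We also quote Li's theorems, which already underlie \cite{gi18}, the metaplectic case \cite{wu} of the Kudla-Rallis relation \cite{kr} between poles and theta lifts, and a classical theorem of Andrianov \cite{and}.
None of these concerns the plus space or singles out the prime 2.
No result of \cite{ishi,ishi2,mu,tw,chli} is used.

In \S\ref{Main} we fix the definitions, and in \S\ref{MF} we state the quoted results on automorphic representations.
In \S\ref{Jacobi} we pass from the plus space to $\Mp_4(\A)$ by the classical theta expansion, treating holomorphic and skew-holomorphic Jacobi forms together.
The resulting local plus condition is that of Hiraga-Ikeda \cite{hi} and Su \cite{su}; see also \cite[\S3.2]{ishi2}.
Section \ref{Local} contains three local lemmas, with the same proofs for all primes.
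The theorems are proved in \S\ref{Adelic}.

\begin{notation}
Put $\bfe(z)=\exp(2\pi iz)$.
Let $\A=\R\times\A_\fin$ be the adele ring of $\Q$, and $\psi$ the character of $\Q\backslash\A$ with $\psi_\infty(x)=\bfe(-x)$.
The kernel of $\psi_p$ is $\Z_p$.
Weil representations and parameters for $\Mp_4$ are always taken relative to $\psi$.
We write $\calS$ for Schwartz spaces, and put
\[
m(A)=\begin{pmatrix}A&0\\0&\tp{A}^{-1}\end{pmatrix},\qquad
n(S)=\begin{pmatrix}1_2&S\\0&1_2\end{pmatrix}\qquad(A\in\GL_2,\ S=\tp{S}).
\]
For a prime $p$, put $K_p=\Sp_4(\Z_p)$, $g_0=m(p^{-1}1_2)$ and $g_1=m(\diag(p^{-1},1))$.
All $L$-functions are Euler products over primes, and a superscript $\Sigma$ omits a sufficiently large finite set of primes.
\end{notation}

\section{Main theorem}\label{Main}

This section defines the objects in Theorems \ref{neben}--\ref{haupt}.
If $k\leq2$, then $S_{2k-4}(\SL_2(\Z))=0$ and Theorem \ref{lifting} is trivial.
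From now on $k\geq3$, the integer $j\geq0$ is even, and
\[
\nu=2k+2j-3 .
\]

\subsection{Cusp forms of integral weight}
An eigenform $f\in S_w(\SL_2(\Z))$ with $T(p)$-eigenvalues $c_p$ has $L(s,f)=\prod_p(1-c_pp^{-s}+p^{w-1-2s})^{-1}$.

Let $\frakH_2$ be the Siegel upper half space, and put $J(g,Z)=CZ+D$ for $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_4(\R)$.
We realize $\Sym_j$ on $\C^{j+1}$ by the monomial basis.
The space $S_{j+3,2k-6}(\Sp_4(\Z))$ consists of the holomorphic cusp forms for $\Sp_4(\Z)$ with factor of automorphy $(\det J)^{j+3}\Sym_{2k-6}(J)$.
If $f$ is an eigenform of the usual operators $T(n)$, with eigenvalues $\lambda(n)$, then
\[
L(s,f,\spin)=\prod_p\bigl(1-\lambda(p)p^{-s}+(\lambda(p)^2-\lambda(p^2)-p^{\nu-1})p^{-2s}-\lambda(p)p^{\nu-3s}+p^{2\nu-4s}\bigr)^{-1}.
\]

\subsection{Vector valued Siegel cusp forms of half-integral weight}
Let $\Gamma_0(4)\subset\Sp_4(\Z)$ be defined by $C\equiv0\bmod4$.
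Put $\chi(\gamma)=\left(\frac{-1}{\det D}\right)$ and $\vartheta(Z)=\sum_{x\in\Z^2}\bfe(\tp{x}Zx)$.
For $l\in\{0,1\}$, the plus space $S^+_{k-\frac12,j}(\Gamma_0(4),\chi^l)$ consists of the holomorphic cusp forms $F(Z)=\sum_{T>0}a(T)\bfe(\tr TZ)$ such that
\[
F(\gamma Z)=\chi(\gamma)^l\left(\frac{\vartheta(\gamma Z)}{\vartheta(Z)}\right)^{2k-1}\Sym_j(J(\gamma,Z))F(Z)\qquad(\gamma\in\Gamma_0(4)),
\]
and such that $a(T)=0$ unless $\frac14(T+(-1)^{k+l}r\,\tp{r})$ is half-integral for some $r\in\Z^2$.

This space carries Hecke operators $T_t(p)$, $t=0,1$, attached to the double cosets of $pg_t$.
We normalize them as in \cite{ishi}.
They are determined by formula \eqref{Psi} below, which for $p=2$ is their definition.
The plus space has a basis of Hecke eigenforms orthogonal for the Petersson product.

Put $\chi_p=\left(\frac{-1}{p}\right)$ for odd $p$, and $\chi_2=1$.
If $F$ is an eigenform with $T_t(p)$-eigenvalues $\lambda_t(p)$, then
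\begin{gather}
L(s,F)=\prod_p\bigl(1-b_1(p)p^{-s}+b_2(p)p^{-2s}-b_1(p)p^{\nu-3s}+p^{2\nu-4s}\bigr)^{-1},\label{LF}\\
b_1(p)=\chi_p^l\,p^{k+j-\frac72}\lambda_1(p),\qquad b_2(p)=p^{2k+2j-6}\lambda_0(p)+p^{\nu-2}(1+p^2).\notag
\end{gather}

\subsection{Ibukiyama's conjectures}
The isomorphisms $\rho$ in Theorems \ref{neben} and \ref{haupt} are required to send every Hecke eigenform $F$ to a Hecke eigenform satisfying
\[
L(s,F)=L(s,\rho(F),\spin).
\]
Here and in Theorem \ref{lifting}, the equality includes the Euler factors at 2.

\section{Multiplicity formulae for split $\SO_5$ and $\Mp_4$}\label{MF}

Here we collect the results on automorphic representations that we quote, and specialize them to level one.

\subsection{Orthogonal and metaplectic groups}\label{Weil}
Let $\Mp_4$ be the metaplectic double cover of $\Sp_4$, over $\Q_v$ or over $\A$.
For a quadratic space $(V,q)$, put $(x,y)=q(x+y)-q(x)-q(y)$.
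Let $\omega_V$ be the Weil representation of $\Mp_4\times\Or(V)$ on $\calS(V^2)$, normalized so that $n(S)$ multiplies by
\[
\psi\bigl(S_{11}q(x_1)+S_{12}(x_1,x_2)+S_{22}q(x_2)\bigr).
\]
The group $\Or(V)$ acts linearly, and $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$ acts by a multiple of the Fourier transform.
The representation $\omega_V$ is genuine for odd $\dim V$ and factors through $\Sp_4$ for even $\dim V$.
We have $\omega_{V\perp V'}=\omega_V\otimes\omega_{V'}$.

For the hyperbolic plane $\HH$, a partial Fourier transform identifies $\omega_\HH$ with the linear action of $\Sp_4(\Q_v)$ on $\calS(\Q_v^4)$.
Evaluating at $0$ shows that $\omega_V$ is a quotient of $\omega_{V\perp\HH}$ as a representation of $\Mp_4(\Q_v)$.

Let $\an{c}$ be the line with $q(x)=cx^2$, and put $V_r=\an{1}\perp\HH^r$, so that $q=x_0^2+\sum_{i=1}^r x_iy_i$.
We put $\SO_{2r+1}=\SO(V_r)$, with the integral structure given by $\Z^{2r+1}$.
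The subgroup $\SO_{2r+1}(\Z_p)$ is hyperspecial for every $p$.
A space of dimension $2r+1$ has \emph{trivial discriminant} if it has the discriminant of $V_r$.

Put $\omega=\omega_{\an{1}}$, so that $\ol\omega=\omega_{\an{-1}}$.
If $b$ lies over $m(A)n(S)$, then
\begin{equation}\label{parab}
\ol\omega(b)\varphi(x)=\chi_\psi(b)^{-1}|\det A|^{\frac12}\,\psi(-\tp{y}Sy)\,\varphi(y),\qquad y=\tp{A}x,
\end{equation}
where $\chi_\psi$ is the usual genuine character given by the Weil index.
For $\alpha_1,\alpha_2\in\C^\times$ and an upper triangular $A\in\GL_2(\Q_p)$ with diagonal $(d_1,d_2)$, put
\[
\xi(A)=|d_1/d_2|^{\frac12}\alpha_1^{\ord d_1}\alpha_2^{\ord d_2}.
\]
The principal series $I(\alpha_1,\alpha_2)$ of $\Mp_4(\Q_p)$ consists of the smooth functions $f$ such that
\begin{equation}\label{ps}
f(bg)=\chi_\psi(b)|\det A|^{\frac32}\xi(A)f(g)
\end{equation}
whenever $b$ lies over $m(A)n(S)$ with $A$ upper triangular.

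\subsection{Elliptic $A$-parameters}
An elliptic $A$-parameter of degree $2n$, or simply a \emph{parameter}, is a formal sum $\phi=\bigoplus_i\phi_i\boxtimes S_{d_i}$ of distinct terms with $\sum n_id_i=2n$.
Here $S_d$ is the $d$-dimensional irreducible representation of $\SL_2(\C)$, and $\phi_i$ is a self-dual cuspidal representation of $\GL_{n_i}(\A)$, symplectic for odd $d_i$ and orthogonal for even $d_i$.
We omit $S_1$ from the notation. Put
\[
L(s,\phi)=\prod_i\prod_{e=1}^{d_i}L\bigl(s+\tfrac{d_i+1}{2}-e,\phi_i\bigr).
\]
By \cite{js}, almost all Euler factors of $L(s,\phi)$ suffice to determine $\phi$.
We call $\phi$ \emph{tempered} if all $d_i$ are 1, and \emph{of level one} if all $\phi_i$ are unramified at all primes.

\begin{thm}[{\cite[Theorem 1.5.2]{art}, \cite[Theorem 1.1]{gi18}}]\label{param}
Every irreducible summand $\pi$ of the discrete spectrum of $\SO_{2n+1}$, or of the genuine discrete spectrum of $\Mp_4$ with $n=2$, has a unique parameter $\phi$ of degree $2n$ such that $L^\Sigma(s,\pi)=L^\Sigma(s,\phi)$.

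In the orthogonal case, if $\pi_p$ has a nonzero $\SO_{2n+1}(\Z_p)$-fixed vector for every $p$, then $\phi$ is of level one and has the same infinitesimal character as $\pi_\infty$.
\end{thm}

For the last assertion in this form, see \cite[\S8.1]{cl}.

\begin{lem}\label{nontemp}
Let $\phi$ be a nontempered parameter of degree $4$ and level one.
Then $L^\Sigma(s,\phi)$ has a pole at $s=\frac32$ or $s=\frac52$, and $\frac12$ is an eigenvalue of the infinitesimal character of $\phi$.
\end{lem}
\begin{proof}
A quadratic character of $\Q^\times\backslash\A^\times$ unramified at all primes is trivial.
So each $\phi_i$ has trivial central character; it is trivial if $n_i=1$ and symplectic if $n_i=2$.
This leaves $\phi=1\boxtimes S_4$ and $\phi=\sigma\oplus(1\boxtimes S_2)$ with $\sigma$ on $\GL_2$, and both have the eigenvalue $\frac12$.
In the first case there is a pole at $\frac52$.
In the second, $L^\Sigma(s,\sigma)\zeta^\Sigma(s+\frac12)\zeta^\Sigma(s-\frac12)$ has a pole at $\frac32$, since $L^\Sigma(\frac32,\sigma)\neq0$.
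\end{proof}

\subsection{Local packets}\label{packets}
Let $G$ be $\SO_5$ or $\Mp_4$.
For a tempered $\phi$, the local packets are the $L$-packets of the localizations $\phi_v$; for $\Mp_4$ these are defined in \cite{ab,gs}.
A member of a packet is labelled by a character $\eta_v$ of the component group of $\phi_v$.
It assigns a sign $\eta_v(\phi')$ to each symplectic summand $\phi'$ of $\phi_v$, multiplicatively in $\phi'$.
We need two cases.

Suppose first that $\phi_p$ is unramified, with Satake parameters $\alpha_1^{\pm1},\alpha_2^{\pm1}$.
The component group is trivial, and $p^{-1/2}<|\alpha_i|<p^{1/2}$ by \cite{js}.
In this range the corresponding principal series of $G(\Q_p)$ is irreducible and is the only member of the packet \cite[\S5]{gi18}.
For $\Mp_4$ it is $I(\alpha_1,\alpha_2)$.

Next, for positive $a\in\frac12+\Z$, let $\calD_a$ be the representation of the Weil group $W_\R$ induced from $z\mapsto(z/|z|)^{2a}$.
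Its root number is $(-1)^{a+\frac12}$.
Let $D^0$ be the holomorphic discrete series of $\SO_5(\R)\cong\PGSp_4(\R)$ of weight $(j+3,2k-6)$.
Let $D^\hol$ be the holomorphic discrete series of $\Mp_4(\R)$ of weight $(k-\frac12,j)$, and $D^\skw$ its complex conjugate.
All three have the $L$-parameter $\calD_{k+j-\frac32}\oplus\calD_{k-\frac52}$.
Their signs on the two summands, in this order, are as follows (see \cite{ab} and \cite[Appendix C]{gi21}).
\begin{equation}\label{signs}
\begin{array}{c|ccc}
 & D^0 & D^\hol & D^\skw\\ \hline
\eta_\infty & (-1,-1) & (-1,+1) & (+1,-1)
\end{array}
\end{equation}
By \cite{ab}, an irreducible genuine representation of $\Mp_4(\R)$ is a quotient of $\omega_V$ for exactly one real space $V$ of dimension 5 and trivial discriminant.
The signature of this space is $(1,4)$ for $D^\hol$ and $(5,0)$ for $D^\skw$.
In particular,
\begin{equation}\label{nonsplit}
\text{neither $D^\hol$ nor $D^\skw$ is a quotient of $\omega_{V_2}$.}
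\end{equation}

\subsection{Multiplicity formulae}
Put $\epsilon_G(\phi_i)=1$ for $G=\SO_5$, and $\epsilon_G(\phi_i)=\epsilon(\frac12,\phi_i)$ for $G=\Mp_4$.

\begin{thm}[{\cite[Theorem 1.5.2]{art}, \cite[Theorem 1.4]{gi18}}]\label{mult}
Let $\phi=\bigoplus_i\phi_i$ be a tempered parameter of degree $4$.
The part of the discrete spectrum of $G$ with parameter $\phi$ is the multiplicity free sum of those $\bigotimes_v\pi_v$, with $\pi_v$ in the packet of $\phi_v$ and $\eta_v$ trivial for almost all $v$, for which
\[
\prod_v\eta_v(\phi_{i,v})=\epsilon_G(\phi_i)\quad\text{for all }i.
\]
\end{thm}

For $\Mp_4$ this is also the tempered case of \cite[Theorem 2.1]{gi21}; the hypothesis on nonsplit orthogonal groups made in \cite{gi18} is established in \cite{ishi3}.
These summands are cuspidal for $\Mp_4$ by \cite[\S4]{gi18}.
For $\SO_5$ they are cuspidal when $\pi_\infty$ is a discrete series, by \cite{wal}.

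Let $X_4$ be the set of level one parameters $\tau$, with $\tau$ cuspidal on $\GL_4$ and $\tau_\infty=\calD_{k+j-\frac32}\oplus\calD_{k-\frac52}$.
Let $X_{2,2}$ be the set of level one parameters $\sigma\oplus\sigma'$ with $\sigma_\infty=\calD_{k+j-\frac32}$ and $\sigma'_\infty=\calD_{k-\frac52}$.
Given $l\in\{0,1\}$, we put from now on
\[
\star=\hol\ \text{ if $k+l$ is even},\qquad \star=\skw\ \text{ if $k+l$ is odd}.
\]
The next corollary is the sign calculation on which Ishimoto's proof also turns.

\begin{cor}\label{count}
Consider the irreducible summands $\pi$ of the cuspidal spectrum of $G$, counted with multiplicity, whose parameter is tempered of level one and whose real component is $D^0$ or $D^\star$.
Taking the parameter maps them bijectively onto
\[
\begin{cases}
X_4 & \text{if $G=\SO_5$, or if $G=\Mp_4$ and $l=1$},\\
X_4\sqcup X_{2,2} & \text{if $G=\Mp_4$ and $l=0$}.
\end{cases}
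\]
For each such $\pi$ and every prime $p$, the component $\pi_p$ is the principal series attached to $\phi_p$.
\end{cor}
\begin{proof}
The condition on $\pi_\infty$ forces $\phi\in X_4\sqcup X_{2,2}$.
At each prime the packet consists of the principal series alone and $\eta_p$ is trivial.
So $\phi$ gives one candidate, which occurs exactly when $\eta_\infty(\phi_{i,\infty})=\epsilon_G(\phi_i)$ for all $i$.
By \eqref{signs}, for $\SO_5$ this holds on $X_4$ and fails on $X_{2,2}$.

In level one, global root numbers equal the archimedean ones.
As $j$ is even, those of $\sigma$, $\sigma'$ and $\tau$ are $(-1)^{k-1}$, $(-1)^k$ and $-1$.
The signs of $D^\star$ are $((-1)^{k+l-1},(-1)^{k+l})$, with product $-1$.
So for $\Mp_4$ the condition always holds on $X_4$, and holds on $X_{2,2}$ exactly when $l=0$.
\end{proof}

\subsection{Theta lifts}

\begin{thm}[J.-S.~Li]\label{stable}
Let $r\geq6$, and write $\theta$ for the local theta lift from $\Mp_4$ to $\SO_{2r+1}$.
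\begin{enumerate}[(1)]
\item Let $\pi$ be an irreducible genuine unitary representation of $\Mp_4(\Q_p)$. The integral
\[
(\Phi,\Phi')=\int_{\Sp_4(\Q_p)}\an{g\Phi,\Phi'}\,dg
\]
converges absolutely for smooth vectors $\Phi,\Phi'\in\ol\pi\otimes\omega_{V_r}$, and the quotient of $\ol\pi\otimes\omega_{V_r}$ by the radical of this form is the irreducible representation $\theta(\pi)$.
\item If $\pi$ is an irreducible summand of the genuine discrete spectrum of $\Mp_4$ with parameter $\phi$, then $\bigotimes_v\theta(\pi_v)$ occurs in the discrete spectrum of $\SO_{2r+1}$, with parameter $\phi\oplus(1\boxtimes S_{2r-4})$.
\end{enumerate}
\end{thm}

Part (1) is proved in \cite{li89}.
Part (2) comes from \cite{li97}; see Theorem 2.1 and the proof of Proposition 3.1 in \cite{gi18}, where $\phi$ is constructed in this way.

\begin{thm}[{\cite{wu}}]\label{pole}
Let $\pi$ be an irreducible genuine cuspidal representation of $\Mp_4(\A)$ such that $L^\Sigma(s,\pi)$ has a pole at $s=\frac32$ or $s=\frac52$.
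Then $\pi$ has a nonzero global theta lift to $\Or(V)$ for some quadratic space $V$ over $\Q$ of trivial discriminant and dimension $1$ or $3$.
In particular, every $\pi_v$ is a quotient of $\omega_{V\otimes\Q_v}$.
\end{thm}

\section{Jacobi forms}\label{Jacobi}

We need Jacobi forms because the operators $T_t(2)$ are defined through them.

\subsection{Holomorphic and skew-holomorphic Jacobi forms of index 1}
Let $\calH$ be the Heisenberg group, with elements $([\lambda,\mu],\kappa)$, and let $\Sp_4^J=\Sp_4\ltimes\calH$.
Writing $J=J(g,Z)$, put
\[
R^\hol=(\det J)^k\Sym_j(J),\qquad R^\skw=\frac{\det J}{|\det J|}\,\ol{R^\hol}.
\]
The group $\Sp_4^J(\R)$ acts on functions $F:\frakH_2\times\C^2\to\C^{j+1}$ by
\begin{align*}
(F|g)(Z,w)&=\bfe(-\tp{w}J^{-1}Cw)\,(R^\star)^{-1}F(gZ,\tp{J}^{-1}w),\\
(F|([\lambda,\mu],\kappa))(Z,w)&=\bfe(\tp{\lambda}Z\lambda+2\,\tp{\lambda}w+\tp{\lambda}\mu+\kappa)\,F(Z,w+Z\lambda+\mu).
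\end{align*}
Put $Z^\hol=Z$ and $Z^\skw=\ol Z$.
The space $J^\star_{k,j}$ of Jacobi cusp forms consists of the $\Sp_4^J(\Z)$-invariant functions with an expansion
\begin{equation}\label{fourier}
F(Z,w)=\sum_{N,r}a(N,r)\,\bfe\bigl(\tr((N-\tfrac14r\,\tp{r})Z^\star)\bigr)\,\bfe\bigl(\tfrac14\tp{r}Zr+\tp{r}w\bigr).
\end{equation}
Here $N$ is half-integral, $r\in\Z^2$, and $N-\frac14r\,\tp{r}$ is positive definite for $\star=\hol$ and negative definite for $\star=\skw$.

\subsection{Hecke operators and the relation to the plus space}
For $t=0,1$ and any prime $p$, put
\[
F|T^J_t(p)=\sum_{\lambda,\mu\in(\Z/p\Z)^2}\ \sum_{\gamma\in\Sp_4(\Z)\backslash\Sp_4(\Z)g_t\Sp_4(\Z)}F|\gamma|([\lambda,\mu],0).
\]
By \cite[Theorem 5.1]{ibuconj} (see also \cite{ibu26}), there is a linear isomorphism $\Psi:J^\star_{k,j}\to S^+_{k-\frac12,j}(\Gamma_0(4),\chi^l)$ with
\begin{equation}\label{Psi}
\Psi(F|T^J_t(p))=p^{3+\frac t2}\chi_p^{lt}\,\Psi(F)|T_t(p)
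\end{equation}
for odd $p$. The same formula defines $T_t(2)$.

\subsection{The theta expansion}
The representation $\ol\omega$ extends to $\Mp_4\ltimes\calH$ by
\[
\ol\omega([\lambda,\mu],\kappa)\varphi(x)=\psi\bigl(-\kappa-\tp{(2x+\lambda)}\mu\bigr)\varphi(x+\lambda).
\]
Its $\calH(\Z_p)$-fixed vectors in $\calS(\Q_p^2)$ form the space $\Omega_p$ of functions on $\frac12\Z_p^2/\Z_p^2$.
This space is stable under the cover of $K_p$, since $K_p$ normalizes $\calH(\Z_p)$.
Let $P$ be the orthogonal projection onto $\Omega_p$, that is, the average over $\calH(\Z_p)$.
For a genuine smooth representation $\pi$ of $\Mp_4(\Q_p)$, the group $\Sp_4(\Q_p)$ acts on $\pi\otimes\ol\omega$.
We define a subspace of $\pi\otimes\ol\omega$ and two operators on it by
\[
\pi^+=(\pi\otimes\Omega_p)^{K_p},\qquad
\calT_tu=(1\otimes P)\sum_{g\in K_pg_tK_p/K_p}gu\quad(u\in\pi^+).
\]

\begin{prop}\label{dict}
There is an isomorphism
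\[
J^\star_{k,j}\cong\bigoplus_\pi\bigotimes_p\pi_p^+,
\]
where $\pi$ runs, with multiplicity, over the irreducible summands of the genuine cuspidal spectrum of $\Mp_4$ with $\pi_\infty\cong D^\star$.
Under it, $T^J_t(p)$ acts as $p^4\calT_t$ on the factor $\pi_p^+$.
\end{prop}
\begin{proof}
Let $M^\hol$ be the space of holomorphic cusp forms of all congruence levels with factor of automorphy $(\det J)^{k-\frac12}\Sym_j(J)$ on $\Mp_4(\R)$.
Let $M^\skw$ be the space of their complex conjugates, with the conjugate factor.
Write $\gamma\in\Sp_4(\Q)\subset\Mp_4(\A)$ as $\gamma_\infty\gamma_\fin$.
The usual adelic lift gives an action of $\Mp_4(\A_\fin)$ on $M^\star$ with $h|\gamma_\infty=\gamma_\fin^{-1}h$, and a decomposition $M^\star\cong\bigoplus_\pi\bigotimes_p\pi_p$ over the $\pi$ in the statement.
We let $\calH(\A_\fin)$ act trivially on $M^\star$.

For $\varphi\in\calS(\A_\fin^2)$, put
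\[
\vartheta_\varphi(Z,w)=\sum_{x\in\Q^2}\varphi(x)\,\bfe(\tp{x}Zx+2\,\tp{x}w).
\]
The theta transformation formula, in weight $\frac12$ and index 1, reads $\vartheta_\varphi|\gamma_\infty=\vartheta_{\ol\omega(\gamma_\fin)^{-1}\varphi}$ for $\gamma\in\Sp_4^J(\Q)$.
In both cases $R^\star$ is $(\det J)^{\frac12}$ times the factor of automorphy of $M^\star$.
Hence the map $\iota(h\otimes\varphi)=h\vartheta_\varphi$ on $M^\star\otimes\calS(\A_\fin^2)$ satisfies
\begin{equation}\label{equiv}
\iota(u)|\gamma=\iota(\gamma_\fin^{-1}u)\qquad(\gamma\in\Sp_4^J(\Q)).
\end{equation}
Comparing coefficients of $\bfe(2\,\tp{x}w)$ shows that $\iota$ is injective.

If $u$ is fixed by $\Sp_4^J(\widehat\Z)$, then $\iota(u)$ is $\Sp_4^J(\Z)$-invariant and has an expansion \eqref{fourier}, so it lies in $J^\star_{k,j}$.
Conversely, let $F\in J^\star_{k,j}$.
Invariance under $\calH(\Z)$ gives $F=\sum_{x\in\frac12\Z^2/\Z^2}h_x\vartheta_{\varphi_x}$, where $\varphi_x$ is the characteristic function of $x+\widehat\Z^2$ and
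\[
h_x(Z)=\sum_Na(N,2x)\,\bfe\bigl(\tr((N-x\,\tp{x})Z^\star)\bigr).
\]
The four series $\vartheta_{\varphi_x}$ are linearly independent functions of $w$.
Their span is stable under the cover of $\Sp_4(\Z)$ and fixed pointwise by a congruence subgroup, so the same is true of the span of the $h_x$.
Only definite matrices occur in the expansions of the $h_x$, so they are cuspidal at every cusp and lie in $M^\star$.
Thus $F=\iota(u)$, and $u$ is fixed by $\Sp_4^J(\Z)$, hence by its closure $\Sp_4^J(\widehat\Z)$.
Taking invariants prime by prime gives the isomorphism.

The inverses of the elements $\gamma$ in the definition of $T^J_t(p)$ represent $K_pg_tK_p/K_p$ and are integral away from $p$.
Since $p\gamma$ is integral, $\sum_\gamma\gamma_\fin^{-1}u$ is fixed by $([p\lambda,p\mu],\kappa)$ for integral $\lambda,\mu,\kappa$.
The sum over $\lambda,\mu\bmod p$ therefore acts on this vector as $p^4(1\otimes P)$.
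The last assertion now follows from \eqref{equiv}.
\end{proof}

\section{Local representations and the plus condition}\label{Local}

In this section $p$ is any prime, and $K=K_p$ has volume 1.

\subsection{The lift to a large orthogonal group}
The following lemma is the main step. Any larger value of $r$ would serve as well.

\begin{lem}\label{spherical}
Let $r=34$, and let $\pi$ be an irreducible genuine unitary representation of $\Mp_4(\Q_p)$ with $\pi^+\neq0$.
Then $\theta(\pi)$ has a nonzero vector fixed by $\SO_{2r+1}(\Z_p)$.
\end{lem}
\begin{proof}
Take a unit vector $u\in\pi^+$.
Its conjugate $\ol u\in\ol\pi\otimes\Omega_p$ is a $K$-fixed vector of $\ol\pi\otimes\omega$.
Let $e\in\omega_\HH$ be the characteristic function of $\HH(\Z_p)^2$, and put
\[
\Phi=\ol u\otimes e^{\otimes r}\in\ol\pi\otimes\omega_{V_r}.
\]
The Schwartz functions occurring in $\Phi$ are functions on $(\Lambda^*/\Lambda)^2$, where $\Lambda=\Z_p^{2r+1}$ and $\Lambda^*=\frac12\Z_p\oplus\Z_p^{2r}$ is its dual lattice.
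As $\Lambda^*/\Lambda$ has order at most 2, the group $\SO_{2r+1}(\Z_p)$ acts trivially on it and so fixes $\Phi$.
By Theorem \ref{stable}(1), it remains to show that $(\Phi,\Phi)\neq0$.

In the linear model of $\omega_\HH$, the vector $e$ is the characteristic function of $\Z_p^4$.
Hence $\an{g\Phi,\Phi}=1$ for $g\in K$.
The other double cosets are $K\,m(\diag(p^a,p^b))\,K$ with $a\geq1$ and $0\leq b\leq a$.
On such a coset, unitarity gives
\[
|\an{g\Phi,\Phi}|\leq|\an{ge,e}|^r=\vol(\Z_p^4\cap g\Z_p^4)^r=p^{-r(a+b)}\leq p^{-ra}.
\]
Its volume is $[K:K\cap gKg^{-1}]\leq p^{32a}$, because $K\cap gKg^{-1}$ contains the principal congruence subgroup of level $p^{2a}$.
Therefore
\[
|(\Phi,\Phi)-1|\leq\sum_{a\geq1}(a+1)p^{(32-r)a}\leq\sum_{a\geq1}(a+1)4^{-a}=\frac79<1.\qedhere
\]
\end{proof}

\subsection{Ternary quadratic spaces}
The ternary spaces of trivial discriminant are the spaces $B_0$ of trace zero elements in quaternion algebras $B$, with $q=-N$, where $N$ is the reduced norm.
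The split algebra gives $V_1$.

\begin{lem}\label{ternary}
Let $B$ be a quaternion algebra over $\Q_p$.
If $\omega_{B_0}$ has a quotient $\pi$ with $\pi^+\neq0$, then $B$ is split.
\end{lem}
\begin{proof}
We have $B_0\perp\an{-1}=(B,-N)$, so $\omega_B=\omega_{B_0}\otimes\ol\omega$ maps onto $\pi\otimes\ol\omega$.
Since taking $K$-invariants is exact, there is a nonzero $K$-fixed function $\Phi\in\calS(B^2)$.
Suppose that $B$ is a division algebra, with maximal order $O=\{x\mid N(x)\in\Z_p\}$.
Invariance under the integral $n(S)$ shows that $\Phi$ is supported on $O^2$.
As $\Phi$ is a multiple of its Fourier transform, it is then invariant under translation by $(O^*)^2$, where $O^*$ is the dual lattice.
This is impossible, because $O^*$ is the inverse of the maximal ideal of $O$ and is strictly larger than $O$.
\end{proof}

\subsection{Principal series}
The eigenvalues in the next lemma are those stated in \cite[\S6.3]{ishi}. We derive them in full.

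\begin{lem}\label{eigen}
The space $I(\alpha_1,\alpha_2)^+$ is one dimensional.
With $x_i=\alpha_i+\alpha_i^{-1}$, the operators $\calT_1$ and $\calT_0$ act on it by
\[
E_1=p^{\frac32}(x_1+x_2),\qquad E_0=p^2x_1x_2+p^2-1.
\]
\end{lem}
\begin{proof}
View $u\in I(\alpha_1,\alpha_2)^+$ as an $\Omega_p$-valued function on $\Mp_4(\Q_p)$.
By the Iwasawa decomposition, $u\mapsto u(1)$ identifies $I(\alpha_1,\alpha_2)^+$ with the space of $\varphi\in\Omega_p$ such that $\ol\omega(b)\varphi=\chi_\psi(b)^{-1}\varphi$ for all $b$ over the integral Borel subgroup.
Taking $b=n(S)$ in \eqref{parab} shows that $\varphi$ is supported on $\Z_p^2$.
So $\varphi$ is a multiple of the characteristic function $\varphi_0$ of $\Z_p^2$, and $\varphi_0$ does satisfy the condition.

Let $u(1)=\varphi_0$, so that $E_t=\an{(\calT_tu)(1),\varphi_0}$.
The cosets in $\Sp_4(\Q_p)/K$ are represented by $m(A)n(S)$, where $A$ runs over upper triangular representatives of $\GL_2(\Q_p)/\GL_2(\Z_p)$ and $S$ over symmetric matrices modulo integral ones.
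By \eqref{parab} and \eqref{ps},
\begin{equation}\label{Et}
E_t=\sum_A\xi(A)c_t(A),\qquad c_t(A)=|\det A|\sum_S\int_{\Z_p^2\cap\tp{A}\Z_p^2}\psi(-\tp{y}Sy)\,dy,
\end{equation}
where $S$ is subject to $g=m(A)n(S)\in Kg_tK$.
This condition says that $pg$ is integral and has rank $2-t$ modulo $p$.

The function $c_t$ is bi-invariant under $\GL_2(\Z_p)$, so let $A=\diag(p^{a_1},p^{a_2})$. The matrix
\[
pg=\begin{pmatrix}pA&pAS\\0&pA^{-1}\end{pmatrix}
\]
is integral exactly when $|a_i|\leq1$ and $S_{ii'}\in p^{-1-\min(a_i,a_{i'})}\Z_p$ for all $i,i'$.
Let $n_+,n_0,n_-$ count the $a_i$ equal to $1,0,-1$, and let $S_0$ be the block of $S$ on the indices with $a_i=0$.
Clearing with the $n_++n_-$ diagonal units shows that the rank of $pg$ modulo $p$ is $2-n_0+\rank(pS_0\bmod p)$.
The domain of integration has volume $p^{-n_+}$, and on it only $S_0$ contributes to $\tp{y}Sy$ modulo $\Z_p$.
The other entries of $S$ can be chosen in $p^{n_+(n_++1)+n_+n_0}$ ways.
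Since $|\det A|=p^{n_--n_+}$ and $n_++n_0+n_-=2$, we get
\[
c_t(A)=p^{n_++n_--n_+n_-}\,G(n_0,n_0-t),\qquad
G(d,e)=p^{-d}\sum_{U}\sum_{y\in\F_p^d}\psi(-\tp{y}Uy/p),
\]
where $U$ runs over the symmetric $d\times d$ matrices of rank $e$ over $\F_p$.

Clearly $G(d,0)=1$, and $G(d,e)=0$ for $e<0$.
The matrices of rank one are $c\,v\,\tp{v}$, with $c\in\F_p^\times$ and $v$ running over representatives of lines.
Since $\sum_{c\neq0}\sum_{z\in\F_p}\psi(-cz^2/p)=0$, we have $G(d,1)=0$.
In the sum over all symmetric $2\times2$ matrices only $y=0$ survives, so $\sum_eG(2,e)=p$ and $G(2,2)=p-1$.
This gives the middle columns of the following table.
The last column is the sum of $\xi(A)$ over the cosets of type $(a_1,a_2)$, which is the usual Satake transform for $\GL_2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|l}
(a_1,a_2)&c_1&c_0&\sum\xi(A)\\ \hline
(1,0)&p&0&p^{1/2}(\alpha_1+\alpha_2)\\
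(0,-1)&p&0&p^{1/2}(\alpha_1^{-1}+\alpha_2^{-1})\\
(1,1)&0&p^2&\alpha_1\alpha_2\\
(-1,-1)&0&p^2&\alpha_1^{-1}\alpha_2^{-1}\\
(1,-1)&0&p&p(\alpha_1\alpha_2^{-1}+\alpha_1^{-1}\alpha_2)+p-1\\
(0,0)&0&p-1&1
\end{array}
\]
Substituting in \eqref{Et} proves the lemma.
\end{proof}

\section{Adelic lifts of Siegel modular forms and Jacobi forms}\label{Adelic}

We now index the eigenforms on both sides by the sets $X_4$ and $X_{2,2}$, and deduce the theorems.

\subsection{Forms of integral weight}
For $k>3$ the next proposition is due to Chenevier-Lannes \cite[Proposition 9.1.4]{cl}.
Ishimoto treated $k=3$ by means of real $A$-packets; we use Andrianov's theorem instead.

\begin{prop}\label{integral}
The space $S_{j+3,2k-6}(\Sp_4(\Z))$ has a basis of Hecke eigenforms $f_\phi$, indexed by $\phi\in X_4$, with $L(s,f_\phi,\spin)=L(s-\frac\nu2,\phi)$.
\end{prop}
\begin{proof}
By the usual adelic lift to $\PGSp_4\cong\SO_5$ (see \cite{as} and \cite[\S\S4.5, 6.3.4]{cl}), the space has a basis of eigenforms $f$ indexed by the everywhere spherical cuspidal summands $\pi$ with $\pi_\infty\cong D^0$, and $L(s,f,\spin)=L(s-\frac\nu2,\pi)$.
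By Theorem \ref{param}, the parameter $\phi$ of such a $\pi$ is of level one, and its infinitesimal character has eigenvalues $\pm(k+j-\frac32)$ and $\pm(k-\frac52)$.

If $\phi$ were nontempered, Lemma \ref{nontemp} would show that $k=3$ and that $L^\Sigma(s,\pi)$ has a pole.
Then $f$ would be scalar valued of odd weight $j+3$.
But the spinor $L$-function of a cuspidal eigenform of odd weight for $\Sp_4(\Z)$ is entire \cite[Theorem 3.1.1]{and}, and removing Euler factors creates no poles.
So $\phi$ is tempered, and Corollary \ref{count} applies.
\end{proof}

\subsection{Forms in the plus space}

\begin{prop}\label{half}
The space $S^+_{k-\frac12,j}(\Gamma_0(4),\chi^l)$ has a basis of Hecke eigenforms $F_\phi$ with $L(s,F_\phi)=L(s-\frac\nu2,\phi)$.
It is indexed by $\phi\in X_4$ if $l=1$, and by $\phi\in X_4\sqcup X_{2,2}$ if $l=0$.
\end{prop}
\begin{proof}
Identify the plus space with $J^\star_{k,j}$ by $\Psi$.
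Let $\pi$ contribute to the sum in Proposition \ref{dict}, so that $\pi_\infty\cong D^\star$ and $\pi_p^+\neq0$ for all $p$.
Let $\phi$ be its parameter.

\emph{The parameter is of level one.}
Take $r=34$.
By Theorem \ref{stable}(2), the representation $\bigotimes_v\theta(\pi_v)$ occurs in the discrete spectrum of $\SO_{2r+1}$ with parameter $\phi\oplus(1\boxtimes S_{2r-4})$.
It is spherical at every prime by Lemma \ref{spherical}.
By Theorem \ref{param} its parameter is of level one, and so is $\phi$.

\emph{The parameter is tempered.}
Suppose not.
By Lemma \ref{nontemp} and Theorem \ref{pole}, there is a rational quadratic space $V$ of trivial discriminant and dimension 1 or 3 such that every $\pi_v$ is a quotient of $\omega_{V\otimes\Q_v}$.
Adding $\HH$ if necessary (\S\ref{Weil}), we may assume that $V=B_0$ for a quaternion algebra $B$ over $\Q$.
By Lemma \ref{ternary}, $B$ splits at every prime, so it is split by Hilbert reciprocity.
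Thus $D^\star$ is a quotient of $\omega_{V_1}$, and hence of $\omega_{V_2}$.
This contradicts \eqref{nonsplit}.

So $\pi$ is one of the representations in Corollary \ref{count}.
Conversely, each of those has $\pi_p=I(\alpha_1,\alpha_2)$ at every prime, where $\alpha_1^{\pm1},\alpha_2^{\pm1}$ are the Satake parameters of $\phi_p$.
By Lemma \ref{eigen} it contributes exactly one line, spanned by a Hecke eigenform $F_\phi$.

It remains to compute $L(s,F_\phi)$.
Proposition \ref{dict} and \eqref{Psi} give $\chi_p^l\lambda_1(p)=p^{\frac12}E_1$ and $\lambda_0(p)=pE_0$.
Hence
\[
b_1(p)=p^{\frac\nu2}(x_1+x_2),\qquad b_2(p)=p^\nu(x_1x_2+2).
\]
With $Y=p^{\frac\nu2-s}$, the inverse of the Euler factor in \eqref{LF} is therefore $(1-x_1Y+Y^2)(1-x_2Y+Y^2)$.
This is the inverse of the Euler factor of $L(s-\frac\nu2,\phi)$ at $p$.
\end{proof}

\subsection{Proofs of Ibukiyama's conjectures}
Distinct parameters have distinct $L$-functions.
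So within each basis of Propositions \ref{integral} and \ref{half}, the systems of Hecke eigenvalues are distinct, and every Hecke eigenform is a multiple of a basis vector.
In particular the $F_\phi$ are pairwise orthogonal, since the plus space has an orthogonal basis of eigenforms.

\begin{proof}[Proof of Theorem \ref{neben}]
Take $l=1$ and send $F_\phi$ to $f_\phi$ for $\phi\in X_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Take $l=0$.
Normalized eigenforms $f\in S_w(\SL_2(\Z))$ correspond bijectively to level one cuspidal representations $\sigma_f$ of $\GL_2(\A)$ with real component $\calD_{(w-1)/2}$.
These are symplectic, and $L(s,f)=L(s-\frac{w-1}2,\sigma_f)$.
Thus $(f,g)\mapsto\sigma_g\oplus\sigma_f$ is a bijection from pairs of normalized eigenforms of weights $2k-4$ and $2k+2j-2$ onto $X_{2,2}$.
Define $\calL$ on this basis by $\calL(f\otimes g)=F_{\sigma_g\oplus\sigma_f}$.
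It is injective, and
\[
L(s,\calL(f\otimes g))=L(s-\tfrac\nu2,\sigma_f)\,L(s-\tfrac\nu2,\sigma_g)=L(s-j-1,f)\,L(s,g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{haupt}]
The image of $\calL$ is spanned by the $F_\phi$ with $\phi\in X_{2,2}$.
Its orthogonal complement therefore has the basis $(F_\phi)_{\phi\in X_4}$, and $F_\phi\mapsto f_\phi$ is the required isomorphism.
\end{proof}

\end{document}
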